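# Cluster tilting forces noncommutative isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a noetherian graded Cohen–Macaulay algebra of dimension $d$, not necessarily commutative or finite over its centre. We prove that if $A$ has an $n$-cluster tilting module $X$ for some $n\ge1$, then $A$ is an isolated singularity. Moreover $B=\operatorname{End}_A(X)$ is noetherian, has finite global dimension, and defines the same noncommutative projective scheme as $A$. For $n=d-1$ it is Artin–Schelter regular. This removes the isolated singularity hypothesis from theorems of Ueyama, Li–Shen–Wu and Li–Wu. We also construct a Gorenstein algebra with a $(d-1)$-cluster tilting module whose polarized projective scheme has no $\mathbb N$-graded regular coordinate ring.

## 1. Introduction

A *graded algebra* is a $\mathbb Z$-graded algebra over a field $k$ that is locally finite and bounded below. Modules are graded right modules. The symbols $\operatorname{Hom}$ and $\operatorname{Ext}$ denote sums over all degree shifts, and $D$ is the graded $k$-dual. We write $\operatorname{add}X$ for the category of summands of finite sums of shifts of $X$. For noetherian $A$, the category $\operatorname{tails}A$ is the quotient of the category $\operatorname{grmod}A$ of finitely generated modules by the finite-dimensional ones.

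A two-sided noetherian graded algebra $A$ is *Cohen–Macaulay of dimension $d$* if it has a balanced dualizing complex $\omega[d]$ with $\omega$ a bimodule. AS-Gorenstein algebras are examples, with $\omega=A_\nu(-\ell)$. Put
$$\operatorname{CM}A=\{M\in\operatorname{grmod}A:\operatorname{Ext}^{>0}_A(M,\omega)=0\},\qquad M^\vee=\operatorname{Hom}_A(M,\omega).$$

A module $X\in\operatorname{CM}A$ is *weakly $n$-cluster tilting* if
$$\begin{aligned}\operatorname{add}X&=\{M\in\operatorname{CM}A:\operatorname{Ext}^i_A(X,M)=0\text{ for }0<i<n\}\\&=\{M\in\operatorname{CM}A:\operatorname{Ext}^i_A(M,X)=0\text{ for }0<i<n\}.\end{aligned}$$
Following Iyama [I1], it is *$n$-cluster tilting* if $\operatorname{add}X$ is also functorially finite in $\operatorname{CM}A$. Contravariant finiteness means that $\operatorname{Hom}_A(X,M)$ is finitely generated over $\operatorname{End}_A(X)$ for all $M\in\operatorname{CM}A$. Covariant finiteness means the same for $\operatorname{Hom}_A(M,X)$.

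A graded algebra $B$ is *AS-regular of dimension $d$* if $\operatorname{gldim}B=d$, if $\operatorname{Ext}^i(S,B)=0$ for $i\ne d$ and all simple left or right modules $S$, and if $\operatorname{Ext}^d(-,B)$ gives a bijection between simple right and simple left modules.

### Previous results

Ueyama [U3, Theorem 3.10] considers a connected AS-Gorenstein algebra $A$ of dimension $d\ge2$ and a weakly $(d-1)$-cluster tilting module $X$ that is $\nu$-stable or basic. He assumes:

- **(A3)** $B=\operatorname{End}_A(X)$ is $\mathbb N$-graded;
- **(A4)** $\operatorname{Ext}^1_A(X,M)$ and $\operatorname{Ext}^1_A(M,X)$ are finite-dimensional for all $M\in\operatorname{CM}A$.

He proves that $B$ is noetherian and regular of dimension $d$, and that $\operatorname{tails}B\simeq\operatorname{tails}A$ on both sides. Condition (A4) implies functorial finiteness. It is interchangeable with the *isolated singularity* condition $\operatorname{gldim}(\operatorname{tails}A)<\infty$.

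He and Ye [HY, §3] proved that endomorphism algebras of Cohen–Macaulay modules over AS-Gorenstein isolated singularities are right noetherian. Li, Shen and Wu [LSW, Theorem 6.6] showed that the noncommutative resolutions of such singularities are exactly the endomorphism algebras of $(d-1)$-cluster tilting modules. They dispense with (A3) by allowing negative degrees. Li and Wu [LW2] extended this theory to Cohen–Macaulay isolated singularities.

All these constructions assume that the singularity is isolated. For $n=1$, that is, for finite Cohen–Macaulay type, this is known to be automatic. It is Auslander's theorem [A] for orders, and was proved for connected graded algebras by Jørgensen [J] in the FBN case and by Ueyama [U2] without that restriction. I know of no corresponding result for $n\geq2$ for algebras that are not finite over their centres.

### New results

**Theorem A.** *Let $A$ be Cohen–Macaulay of dimension $d\geq0$, let $n\ge1$, and let $X$ be weakly $n$-cluster tilting. Put $B=\operatorname{End}_A(X)$, with graded Jacobson radical $J$. The following are equivalent.*

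- (a) *$X$ is $n$-cluster tilting.*
- (b) *$\operatorname{add}X$ is contravariantly finite or covariantly finite in $\operatorname{CM}A$.*
- (c) *$\operatorname{Tor}_i^B(B/J,B/J)$ is finite-dimensional for all $i\le n-2$.*
- (d) *$B$ is left and right noetherian.*
- (e) *$\operatorname{Ext}^i_A(M,K)$ is finite-dimensional for all $i\ge1$, $M\in\operatorname{CM}A$ and $K\in\operatorname{grmod}A$.*

*These conditions always hold if $n\le2$. Whenever they hold:*

1. *$\operatorname{gldim}(\operatorname{tails}A)=d-1$, provided $d\ge1$.*
2. *The functors $-\otimes_BX$ and $X^\vee\otimes_B-$ induce equivalences $\operatorname{tails}B\simeq\operatorname{tails}A$ and $\operatorname{tails}B^{\rm op}\simeq\operatorname{tails}A^{\rm op}$.*
3. *$\operatorname{gldim}B=\max(d,n+1)$ if $X$ is not projective, and $\operatorname{gldim}B=d$ otherwise.*
4. *If $n=d-1$, then $B$ is AS-regular of dimension $d$.*

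The main new implications are (a)$\Rightarrow$(e) and (c)$\Rightarrow$(e). In Ueyama's setting they give the following.

**Corollary B.** *Let $A$ be AS-Gorenstein of dimension $d\ge2$, and let $X$ be any $(d-1)$-cluster tilting module. If $d\le3$, weakly cluster tilting suffices. Then (A4) holds and $A$ is an isolated singularity. The algebra $\operatorname{End}_A(X)$ is two-sided noetherian and AS-regular of dimension $d$, and it has the same tails as $A$ on both sides.*

For $d=4$, a weakly cluster tilting module need only satisfy $\dim_kJ/J^2<\infty$. I do not know whether every weakly $n$-cluster tilting module is $n$-cluster tilting when $n\ge3$. Proposition 5.1 gives a converse to Theorem A that assumes no chain condition on $B$.

Our second theorem shows that, unlike (A4), condition (A3) is a real restriction. It cannot always be arranged by shifting summands or by choosing another module.

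**Theorem C.** *Let $R$ be the Plücker coordinate ring of $\operatorname{Gr}(2,5)$ over $\mathbb C$, graded by*
$$\deg p_{ij}=a_i+a_j,\qquad(a_1,\dots,a_5)=(-2,3,3,3,33).$$
*It is a connected graded Gorenstein isolated singularity of dimension $7$, and the following hold.*

1. *$R$ has a $6$-cluster tilting module.*
2. *If $E$ is a graded reflexive module and $\operatorname{End}_R(E)$ is a noncommutative crepant resolution of $R$, then $\operatorname{End}_R(E)_{<0}\neq0$.*
3. *There is no noetherian $\mathbb N$-graded AS-regular algebra $B$ with a linear equivalence $\operatorname{tails}B\simeq\operatorname{tails}R$ commuting with the shifts.*

Thus Ueyama's $\mathbb N$-graded conclusion fails without (A3), and the negative degrees allowed in [LSW] cannot be avoided.

The proof of Theorem A studies $B$-modules killed by $-\otimes_BX$. On finite-dimensional modules of this kind, the functor $\operatorname{Ext}_B^{n+1}(-,B)$ of higher Auslander–Reiten theory [I1, I2] is exact, faithful and reverses degrees. We establish this before knowing that $B$ is noetherian. The automatic lower bounds on the degrees of Ext groups then become upper bounds.

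## 2. Preliminaries

### Graded algebras

Let $\Lambda$ be a graded algebra with graded radical $J$, and choose $c\ge0$ with $\Lambda_{<-c}=0$. For a module $M$, put $M^{[m]}=M_{\ge m}\Lambda$. This submodule lives in degrees $\ge m-c$. It has finite codimension if $M$ is locally finite and bounded below.

The ideal generated by $\Lambda_{>2c}$ has finite codimension and lives in positive degrees. Hence $\Lambda/J$ is finite-dimensional, and Nakayama's lemma holds for bounded-below modules. We use the following standard consequences. See [LW1] for the general theory of these algebras.

**(F1)** Simple modules are finite-dimensional, and there are finitely many up to shift. A nonzero bounded-below module $N$ has a minimal projective resolution, and
$$\operatorname{pd}N=\sup\{i:\operatorname{Tor}_i(N,\Lambda/J)\ne0\}=\sup\{i:\operatorname{Ext}^i(N,S)\ne0\text{ for some simple }S\}.$$
The $i$-th term of this resolution is finitely generated exactly when $\operatorname{Tor}_i(N,\Lambda/J)$ is finite-dimensional. The left and right graded global dimensions of $\Lambda$ agree.

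**(F2)** Fix $i$ and a simple module $S$. There is an $m$ such that $\operatorname{Ext}^i(N,S)_0=0$ for every $N$ living in degrees $\ge m$. Indeed, such an $N$ has a free resolution whose $i$-th term lives in degrees $\ge m-(i+1)c$.

**(F3)** If $\Lambda$ is noetherian and $M,N\in\operatorname{grmod}\Lambda$, then $\operatorname{Ext}^i(M,N)$ is locally finite and bounded below. If $N$ lives in degrees $\ge m$, then $\operatorname{Ext}^i(M,N)$ lives in degrees $\ge m-c'$, where $c'$ depends only on $M$ and $i$.

**(F4)** In the same situation, with $\pi$ the quotient functor,
$$\operatorname{Ext}^i_{\operatorname{tails}\Lambda}(\pi M,\pi N)=\varinjlim_m\operatorname{Ext}^i_\Lambda(M^{[m]},N)_0.$$
For $\mathbb N$-graded algebras this is [AZ, Proposition 7.2]. The proof needs only that injective hulls of torsion modules are torsion, where torsion means a union of finite-dimensional submodules. This holds here, because the hull of a simple module is a summand of a shift of the bounded-above module $D\Lambda$.

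### Cohen–Macaulay modules

Let $A$ be Cohen–Macaulay of dimension $d$. We use two properties of a balanced dualizing complex [Y, V1, LW1], each valid on both sides.

**(D1)** The functor $\operatorname{RHom}(-,\omega)$ is a duality between $D^b(\operatorname{grmod}A)$ and $D^b(\operatorname{grmod}A^{\rm op})$.

**(D2)** For finitely generated $M$ we have $\operatorname{Ext}^i_A(M,\omega)\cong DH^{d-i}_{\mathfrak m}(M)$, where $H^j_{\mathfrak m}=\varinjlim_m\operatorname{Ext}^j_A(A/A^{[m]},-)$.

Thus $\operatorname{CM}A$ contains $A$, $\omega$ and all $d$-th syzygies. It is closed under extensions, summands and kernels of surjections. The functor $(-)^\vee$ is an Ext-preserving duality between $\operatorname{CM}A$ and $\operatorname{CM}A^{\rm op}$. In particular, if $X$ is weakly $n$-cluster tilting then so is $X^\vee$, and $\operatorname{End}(X^\vee)=\operatorname{End}(X)^{\rm op}$.

For $M\in\operatorname{CM}A$, dualizing a projective cover of $M^\vee$ gives an exact sequence
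$$0\to M\to W\to M'\to0,\qquad W\in\operatorname{add}\omega,\quad M'\in\operatorname{CM}A.\tag{2.1}$$
By Auslander–Buchweitz approximation [AB], every $K\in\operatorname{grmod}A$ admits exact sequences
$$0\to L\to Z\to K\to0,\qquad0\to W_{d-1}\to\dots\to W_0\to L\to0,\tag{2.2}$$
with $Z\in\operatorname{CM}A$ and $W_i\in\operatorname{add}\omega$. For $M\in\operatorname{CM}A$ we have $\operatorname{Ext}^{>0}_A(M,L)=0$, and $\operatorname{Hom}_A(M,-)$ keeps both sequences in (2.2) exact.

## 3. The finiteness theorem

In this section $X\in\operatorname{CM}A$ satisfies
$$A,\omega\in\operatorname{add}X,\qquad\operatorname{Ext}^i_A(X,X)=0\quad(0<i<n).\tag{3.1}$$
Every weakly $n$-cluster tilting module satisfies (3.1). Put
$$B=\operatorname{End}_A(X),\qquad F=\operatorname{Hom}_A(X,-),\qquad G=-\otimes_BX.$$
By (F3), $B$ is a graded algebra in our sense. We assume no chain condition on it.

Since $A\in\operatorname{add}X$, the left $B$-module $X=\operatorname{Hom}_A(A,X)$ is finitely generated and projective. So $G$ is exact and preserves finite-dimensionality. The composition map $FM\otimes_B\operatorname{Hom}_A(Y,X)\to\operatorname{Hom}_A(Y,M)$ is bijective for $Y\in\operatorname{add}X$. Taking $Y=A$ gives $GF\cong\mathrm{id}$. The functor $F$ identifies $\operatorname{add}X$ with the finitely generated projective $B$-modules.

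Call a $B$-module $N$ *null* if $GN=0$. Subquotients of null modules are null.

**Lemma 3.1.** *Let $N$ be any $B$-module.*

1. *$\operatorname{Ext}^i_B(N,F\omega)\cong\operatorname{Ext}^i_A(GN,\omega)$ for all $i$.*
2. *The natural map $\operatorname{Ext}^i_B(N,B)\to\operatorname{Ext}^i_A(GN,X)$ is bijective for $i<n$ and injective for $i=n$. There is an exact sequence*
$$\operatorname{Hom}_B(N,\operatorname{Ext}^n_A(X,X))\to\operatorname{Ext}^{n+1}_B(N,B)\to\operatorname{Ext}^{n+1}_A(GN,X).$$

*In particular, $\operatorname{Ext}^i_B(N,B)=0$ for $i\le n$ if $N$ is null.*

*Proof.* We have the adjunction
$$\operatorname{RHom}_B(N,\operatorname{RHom}_A(X,M))\cong\operatorname{RHom}_A(GN,M).$$
Since $\operatorname{RHom}_A(X,\omega)=F\omega$, this gives (1). By (3.1) there is a triangle $B\to\operatorname{RHom}_A(X,X)\to C\to B[1]$ with $H^i(C)=0$ for $i<n$ and $H^n(C)=\operatorname{Ext}^n_A(X,X)$. Applying $\operatorname{RHom}_B(N,-)$ gives (2). ∎

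Consider the condition
$$\operatorname{pd}_BFM\le n-1\quad\text{for all }M\in\operatorname{CM}A.\tag{P}$$
The resolutions in (P) are not required to be finitely generated.

**Theorem 3.2.** *Assume (P). Then every simple null module has projective dimension $n+1$. For every exact sequence $0\to M_2\to M_1\to M_0\to0$ in $\operatorname{CM}A$, the cokernel of $FM_1\to FM_0$ is finite-dimensional.*

*Proof.* For a null module $N$, write $N^\sharp=\operatorname{Ext}_B^{n+1}(N,B)$.

*Step 1: a finitely presented null module $N$ has projective dimension at most $n+1$.* Choose a presentation $FX_1\to FX_0\to N\to0$ with $X_i\in\operatorname{add}X$. Since $GN=0$, the map $X_1\to X_0$ is surjective. Its kernel $K$ therefore lies in $\operatorname{CM}A$. Now apply (P) to the exact sequence
$$0\to FK\to FX_1\to FX_0\to N\to0.\tag{3.2}$$

*Step 2: a simple null module $S$ has projective dimension $n+1$, and $S^\sharp\ne0$.* Write $S=Q/U$ with $Q$ a shift of $B$. Then $GU=GQ$ is a finitely generated $A$-module. So $U$ is the directed union of its finitely generated submodules $U'$ with $GU'=GQ$. Thus $S$ is a filtered colimit of finitely presented null modules $Q/U'$. Since Tor commutes with filtered colimits, Step 1 and (F1) give $p:=\operatorname{pd}S\le n+1$.

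Choose a simple module $S'$ with $\operatorname{Ext}^p_B(S,S')\ne0$. The functor $\operatorname{Ext}^p_B(S,-)$ is right exact, and $S'$ is a quotient of a shift of $B$. Hence $\operatorname{Ext}^p_B(S,B)\ne0$. Lemma 3.1 forces $p=n+1$.

*Step 3: if $N$ is null, locally finite and bounded below, and $N^\sharp$ is bounded below, then $N$ is finite-dimensional.* By Lemma 3.1, $(-)^\sharp$ takes surjections of null modules to injections. By Step 2, $\operatorname{Ext}^{n+2}_B(-,B)$ vanishes on finite-dimensional null modules, so $(-)^\sharp$ is exact on them. Consequently, if $T$ is a composition factor of a finite-dimensional quotient of $N$, then $T^\sharp$ is a subquotient of $N^\sharp$.

Suppose that $N$ is infinite-dimensional. Then it is nonzero in arbitrarily high degrees. The finite-dimensional quotient $N/N^{[m]}$ agrees with $N$ in degrees below $m-c$, and there are finitely many simple modules up to shift. So there is one simple null module $S$ such that $S(-j)$ occurs in these quotients for arbitrarily large $j$.

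By Step 2, $S^\sharp$ is nonzero in some degree $s$. Then $S(-j)^\sharp=S^\sharp(j)$ is nonzero in degree $s-j$, and hence so is $N^\sharp$. This contradicts the lower bound on $N^\sharp$.

*Step 4: the cokernel $N$ in the statement satisfies the hypotheses of Step 3.* It is null, locally finite and bounded below, and there is an exact sequence
$$0\to FM_2\to FM_1\to FM_0\to N\to0.$$
For $i\ge n$, condition (P) gives $\operatorname{Ext}^i_B(FM_j,B)=0$. For $i<n$, Lemma 3.1 identifies this group with $\operatorname{Ext}^i_A(M_j,X)$, which is bounded below by (F3). The long exact sequences show that $N^\sharp$ is bounded below. ∎

**Corollary 3.3.** *Assume (P).*

1. *For $K\in\operatorname{grmod}A$, the groups $\operatorname{Ext}^i_A(X,K)$ with $i\ge1$ are finite-dimensional, and $FK$ is finitely generated.*
2. *$B$ is right noetherian.*
3. *$G$ induces an equivalence $\operatorname{tails}B\simeq\operatorname{tails}A$.*

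*Proof.* (1) For $M\in\operatorname{CM}A$, sequence (2.1) gives
$$\operatorname{Ext}^1_A(X,M)=\operatorname{coker}(FW\to FM'),\qquad\operatorname{Ext}^{i+1}_A(X,M)\cong\operatorname{Ext}^i_A(X,M')\quad(i\ge1).$$
These groups are finite-dimensional by Theorem 3.2 and induction. For general $K$, (2.2) gives $\operatorname{Ext}^i_A(X,K)\cong\operatorname{Ext}^i_A(X,Z)$ for $i\geq1$.

Take $0\to K'\to Q\to K\to0$ with $Q$ finitely generated and free. The exact sequence $FQ\to FK\to\operatorname{Ext}^1_A(X,K')$ shows that $FK$ is finitely generated.

(2) We follow the argument of [HY, §3]. Let $I$ be a graded right ideal of $B$, and put $K=IX\subseteq X$. Choose homogeneous $b_1,\dots,b_r\in I$ with $K=\sum b_iX$. They define a surjection $f:X_0\to K$, where $X_0$ is a sum of $r$ shifts of $X$. The image of $Ff$ is $I'=\sum b_iB$, and $I'\subseteq I\subseteq FK$. The quotient $FK/I'$ embeds in the finite-dimensional space $\operatorname{Ext}^1_A(X,\ker f)$. Hence $I$ is finitely generated.

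(3) Both $F$ and $G$ preserve finite generation and finite-dimensionality. The functor $G$ is exact, and by (1) the functor $F$ is exact modulo finite-dimensional modules. So both descend to tails.

We know that $GF\cong\mathrm{id}$. For $N\in\operatorname{grmod}B$, the kernel and cokernel of the unit $N\to FGN$ are finitely presented and null. By (3.2) and Theorem 3.2, they are finite-dimensional. ∎

## 4. Verifying condition (P)

In this section $X$ is weakly $n$-cluster tilting. The first lemma is the usual approximation argument [I1], keeping track of how much finiteness it uses.

**Lemma 4.1.** *Let $M\in\operatorname{CM}A$. If $\operatorname{Tor}_i^B(FM,B/J)$ is finite-dimensional for all $i\le n-2$, then $\operatorname{pd}FM\le n-1$.*

*Proof.* If $n=1$, then $M\in\operatorname{add}X$. Let $n\ge2$. By (F1), there is an exact sequence
$$FX_{n-2}\to\dots\to FX_0\to FM\to0$$
with $X_i\in\operatorname{add}X$. Applying $G$ gives exact sequences
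$$0\to K_{i+1}\to X_i\to K_i\to0\qquad(0\le i\le n-2)$$
in $\operatorname{CM}A$, with $K_0=M$. They remain exact under $F$, because $F$ is left exact and the original complex is exact.

Hence $\operatorname{Ext}^1_A(X,K_i)=0$ for $1\le i\le n-1$. Dimension shifting with (3.1) gives
$$\operatorname{Ext}^j_A(X,K_{n-1})\cong\operatorname{Ext}^1_A(X,K_{n-j})=0\qquad(1\le j\le n-1).$$
So $K_{n-1}\in\operatorname{add}X$, and $FK_{n-1}$ is projective. ∎

The next proposition passes from finite-dimensional modules to all modules by truncation.

**Proposition 4.2.** *Assume condition (c) of Theorem A. For $0\neq K\in\operatorname{grmod}A$, put $q(K)=\max\{i:\operatorname{Ext}^i_A(K,\omega)\ne0\}$. Then*
$$\operatorname{pd}FK\le\max(n-1,q(K)).$$
*In particular, (P) holds.*

*Proof.* We first prove the following for every simple $B$-module $S$ and every $i\ge n$:
$$\operatorname{Ext}^i_B(FK,S)=0\quad\text{if }i>d\text{ or }\operatorname{Hom}_B(F\omega,S)=0.\tag{4.1}$$

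Suppose first that $K$ is finite-dimensional. From (2.2) we obtain
$$0\to FL\to FZ\to FK\to0,$$
where $FL$ has a resolution of length at most $d-1$ by modules in $\operatorname{add}F\omega$. The module $FK$ has finite length. So (c) shows that $\operatorname{Tor}_j^B(FK,B/J)$ is finite-dimensional for $j\le n-2$. The same then holds for $FZ$, and Lemma 4.1 gives $\operatorname{pd}FZ\le n-1$. Thus for $i\ge n$, the group $\operatorname{Ext}^i_B(FK,S)$ is a quotient of $\operatorname{Ext}^{i-1}_B(FL,S)$. This proves (4.1) in this case.

For arbitrary $K$, consider the exact sequence
$$0\to F(K^{[m]})\to FK\to F(K/K^{[m]})\to\operatorname{Ext}^1_A(X,K^{[m]}).$$
By (F3), the lowest degrees of the kernel and cokernel of the middle map tend to infinity with $m$. By (F2), for fixed $i$ and $S$,
$$\operatorname{Ext}^i_B(FK,S)_0\cong\operatorname{Ext}^i_B(F(K/K^{[m]}),S)_0\qquad(m\gg0).$$
Applying this to each shift of $S$ proves (4.1).

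By (4.1) and (F1), $p=\operatorname{pd}FK$ is finite. Suppose $p\ge n$, and choose a simple $S$ with $\operatorname{Ext}^p_B(FK,S)\ne0$. By (4.1), $S$ is a quotient of a shift of $F\omega$. Right exactness of $\operatorname{Ext}^p_B(FK,-)$ and Lemma 3.1(1) give
$$0\ne\operatorname{Ext}^p_B(FK,F\omega)\cong\operatorname{Ext}^p_A(K,\omega).$$
Hence $p\le q(K)$. ∎

## 5. Proof of Theorem A

Condition (c) is unchanged when $(A,X)$ is replaced by $(A^{\rm op},X^\vee)$. It holds for $n\le2$ because $B/J$ is finite-dimensional. The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(c) are clear.

**(b)$\Rightarrow$(c).** By symmetry, assume that $FM$ is finitely generated for every $M\in\operatorname{CM}A$. A surjection $FX_0\to FM$ with $X_0\in\operatorname{add}X$ comes from a surjection $X_0\to M$. Its kernel is therefore $FK$ for some $K\in\operatorname{CM}A$. Iterating, $FM$ has a resolution by finitely generated projectives. Lemma 4.1 gives (P). So $B$ is right noetherian by Corollary 3.3, and (c) follows.

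**(c)$\Rightarrow$(d) and (e).** Apply Proposition 4.2 and Corollary 3.3 to both $X$ and $X^\vee$. This gives (d). It also shows that
$$\operatorname{Ext}^i_A(M,X)\cong\operatorname{Ext}^i_{A^{\rm op}}(X^\vee,M^\vee)$$
is finite-dimensional for $i\ge1$ and $M\in\operatorname{CM}A$.

For $K\in\operatorname{grmod}A$, the module $FK$ has a finite resolution by finitely generated projectives. Applying $G$ gives a finite resolution of $K$ by modules in $\operatorname{add}X$. Induction on its length proves (e).

**(e)$\Rightarrow$(a).** Let $M\in\operatorname{CM}A$. The module $FM$ is finitely generated as in the proof of Corollary 3.3(1). Sequence (2.1) gives an exact sequence
$$\operatorname{Hom}_A(W,X)\to\operatorname{Hom}_A(M,X)\to\operatorname{Ext}^1_A(M',X).$$
So $\operatorname{Hom}_A(M,X)$ is finitely generated too.

Now assume the equivalent conditions. Assertion (2) is Corollary 3.3(3) for $X$ and $X^\vee$.

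**Assertion (3).** A finitely generated $B$-module $N$ fits into a sequence of the form (3.2), with $K=\ker(X_1\to X_0)$. For $i\ge1$ we have $\operatorname{Ext}^i_A(K,\omega)\cong\operatorname{Ext}^{i+2}_A(GN,\omega)$. Hence $K=0$ or $q(K)\le\max(d-2,0)$. Proposition 4.2 gives $\operatorname{gldim}B\le\max(n+1,d)$.

For a simple $A$-module $T$, we have $\operatorname{Ext}^d_B(FT,F\omega)\cong\operatorname{Ext}^d_A(T,\omega)\ne0$. So $\operatorname{gldim}B\ge d$.

If $X$ is not projective, take a projective cover $Q\to X$. The cokernel of $FQ\to FX$ is nonzero, cyclic and null. By Theorem 3.2, a simple quotient of it has projective dimension $n+1$.

If $X$ is projective, the cluster tilting condition gives $\operatorname{CM}A=\operatorname{add}A$. Then $\operatorname{gldim}A\le d$, and $B$ is graded Morita equivalent to $A$.

**Assertion (1).** By (2), (3) and (F4), $g=\operatorname{gldim}(\operatorname{tails}A)$ is finite. The group $\operatorname{Ext}^{d-1}_{\operatorname{tails}A}(\pi A,\pi\omega)$ surjects onto $H^d_{\mathfrak m}(\omega)_0=(DA)_0\ne0$. Hence $g\ge d-1$.

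Apply $\operatorname{Hom}_A(-,A)$ to (2.1) with $M=A$. By (e), the trace of $\omega$ in $A$ has finite codimension. So every object of $\operatorname{tails}A$ is a quotient of a finite sum of shifts of $\pi\omega$. Since $\operatorname{Ext}^g$ is right exact in the second variable, $\operatorname{Ext}^g_{\operatorname{tails}A}(\pi M,\pi\omega)\ne0$ for some $M$.

For $m\gg0$ the module $M^{[m]}$ is torsion-free. So (D2) gives $\operatorname{Ext}^i_A(M^{[m]},\omega)=0$ for $i\ge d$. By (F4), $g\le d-1$.

**Assertion (4).** Let $n=d-1$, so that $\operatorname{gldim}B=d$. Let $N$ be a finite-dimensional $B$-module. By (D2), $\operatorname{RHom}_A(GN,\omega)=T[-d]$ for a finite-dimensional left module $T$. By (D1),
$$\operatorname{Ext}^i_A(GN,X)\cong\operatorname{Ext}^{i-d}_{A^{\rm op}}(X^\vee,T).$$
This vanishes for $i<d$ and is finite-dimensional for $i=d$. Lemma 3.1(2) and (e) show that $\operatorname{Ext}^i_B(N,B)$ vanishes for $i\ne d$ and is finite-dimensional for $i=d$.

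The same holds on the left. So the duality $\operatorname{RHom}_B(-,B)[d]$ on perfect complexes restricts to a duality between finite-dimensional right and left modules. It therefore matches the simple modules. ∎

Corollary B is the case $n=d-1$, $\omega=A_\nu(-\ell)$. There $X^\vee$ differs from $\operatorname{Hom}_A(X,A)$ only by a twist and a shift, so (2) gives both of Ueyama's equivalences.

Section 3 also gives a converse.

**Proposition 5.1.** *Suppose that $X\in\operatorname{CM}A$ satisfies (3.1) and that $\operatorname{gldim}\operatorname{End}_A(X)\le n+1$. Then $X$ is $n$-cluster tilting. In particular, $\operatorname{End}_A(X)$ is noetherian and $A$ is an isolated singularity.*

*Proof.* Let $M\in\operatorname{CM}A$. Using (2.1) twice exhibits $FM$ as a second syzygy, so (P) holds. By Corollary 3.3, $FM$ is finitely generated.

Suppose that $\operatorname{Ext}^i_A(X,M)=0$ for $0<i<n$. Iterating (2.1) gives
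$$0\to M\to W^0\to\dots\to W^{n-2}\to M'\to0$$
with $W^i\in\operatorname{add}\omega$ and $M'\in\operatorname{CM}A$. The Ext vanishing keeps this sequence exact under $F$. Since $\operatorname{pd}FM'\le n-1$, the module $FM$ is projective. Hence $M=GFM\in\operatorname{add}X$.

The same argument for $X^\vee$ gives the other half of the definition. ∎

## 6. Proof of Theorem C

Let $W=\mathbb C^5$. The Plücker algebra has its standard grading
$$R=\bigoplus_{m\ge0}R_{\langle m\rangle},\qquad R_{\langle m\rangle}=S_{(m,m)}W,$$
where $S_\alpha$ is a Schur functor. It is a Gorenstein normal domain with Hilbert series $(1+3t+t^2)/(1-t)^7$. Its punctured spectrum $U$ is smooth.

We call the standard degree the *order*, and reserve *degree* for the grading in Theorem C. The generators $p_{ij}$ have degrees $1$, $6$, $31$ and $36$, so this grading is connected. Put
$$h=\operatorname{diag}(a_i-8)=\operatorname{diag}(-10,-5,-5,-5,25)\in\mathfrak{sl}_5.$$
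An element of order $j$ and $h$-eigenvalue $\eta$ has degree
$$16j+\eta.\tag{6.1}$$

An *equivariant module* is a finitely generated $R$-module, graded by order, with a compatible order-preserving action of $\mathfrak{sl}_5$. Formula (6.1) gives it a grading by degree. Write $N^*=\operatorname{Hom}_R(N,R)$.

A *noncommutative crepant resolution* (NCCR) is an algebra $\operatorname{End}_R(E)$, with $E\ne0$ finitely generated and reflexive, that is maximal Cohen–Macaulay and has finite global dimension. Its global dimension is then $7$ [V2, Lemma 4.2].

**Lemma 6.1.** *If $E$ is graded reflexive and $\operatorname{End}_R(E)$ is maximal Cohen–Macaulay, then $\operatorname{Ext}^i_R(E,E)=0$ for $0<i<\min(\operatorname{depth}E,6)$. In particular, $\operatorname{Ext}^1_R(E,E)=0$.*

*Proof.* A reflexive module over a regular local ring is free if its endomorphism ring is free [AG, Theorem 4.4]. So $E$ is locally free on $U$. For $0<i<\operatorname{depth}E$, the local cohomology triangle for $E$ gives an injection
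$$\operatorname{Ext}^i_R(E,E)\hookrightarrow\operatorname{Ext}^i_U(\widetilde E,\widetilde E)=H^{i+1}_{\mathfrak m}(\operatorname{End}_RE).$$
The last group vanishes for $i<6$. ∎

**Proof of Theorem C(1).** Write $R=\operatorname{Sym}(V_0^{\oplus5})^{\mathrm{SL}(V_0)}$ with $\dim V_0=2$, and put
$$X=R\oplus\bigl(V_0\otimes\operatorname{Sym}(V_0^{\oplus5})\bigr)^{\mathrm{SL}(V_0)}.$$
Giving the $i$-th copy of $V_0$ degree $a_i$ makes $X$ a graded module. Špenko and Van den Bergh proved that $\operatorname{End}_R(X)$ is an NCCR [ŠV, §1.4.4, with $s=5$]. The module $X$ is a summand of $\operatorname{End}_R(X)$, so it is maximal Cohen–Macaulay. By Lemma 6.1 and Proposition 5.1, it is $6$-cluster tilting. ∎

The next lemma uses the familiar principle that derivations lift to rigid modules; compare [KMV, Proposition 6.1].

**Lemma 6.2.** *Let $E$ be an indecomposable graded reflexive module with $\operatorname{Ext}^1_R(E,E)=0$. Then a shift of $E$ is isomorphic to an equivariant module graded by (6.1).*

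*Proof.* A *lift* of a derivation $\xi$ of $R$ is a linear map $\nabla:E\to E$ with $\nabla(re)=\xi(r)e+r\nabla(e)$. Lifts correspond to splittings of the self-extension $E\oplus E$ with action
$$r(e,e')=(re,re'+\xi(r)e).$$
So lifts exist. If $\xi$ preserves a grading of $R$ for which $E$ is graded, then $\nabla$ can be chosen to preserve it too.

First choose a degree-preserving lift of the Euler derivation of the order grading. It acts on the finite-dimensional graded pieces of $E$. Its generalized eigenspaces satisfy $R_{\langle j\rangle}E^\lambda\subseteq E^{\lambda+j}$. Since $E$ is indecomposable, its eigenvalues lie in one coset of $\mathbb Z$. Subtracting a constant gives a grading of $E$ by order.

Next consider the pairs $(\xi,\nabla)$, where $\xi\in\mathfrak{sl}_5$ and $\nabla$ is an order-preserving lift of $\xi$. They form a Lie algebra that surjects onto $\mathfrak{sl}_5$. The kernel consists of the order-preserving endomorphisms of $E$, so it is finite-dimensional. By Levi's theorem the surjection splits. Thus $E$ becomes equivariant.

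Let $E'$ be the same module graded by (6.1). Decompose the identity maps $E\to E'$ and $E'\to E$ into homogeneous components $f_i$ and $g_i$. Then $\sum_i g_{-i}f_i=1$ in the local ring $\operatorname{End}_R(E)_0$. So some $f_i$ is a split injection. The two modules are torsion-free of equal rank, so $f_i$ is an isomorphism. ∎

**Lemma 6.3.** *Let $N$ be an equivariant maximal Cohen–Macaulay module. Suppose that $\deg v+\deg v'\ge0$ for all nonzero homogeneous $v\in N$ and $v'\in N^*$. Then $N$ is free.*

*Proof.* Assume $N\ne0$, and let $b$ and $b'$ be the least orders occurring in $N$ and $N^*$. On every nonzero finite-dimensional representation, $h$ has an eigenvalue $\le0$, since its trace is zero. The hypothesis and (6.1) therefore give $b+b'\ge0$.

Let bars denote reduction modulo a regular sequence of seven elements of order one. The ring $\bar R$ is Gorenstein with socle in order $2$. Hence, in the order grading,
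$$\overline{N^*}\cong\operatorname{Hom}_{\bar R}(\bar N,\bar R)\cong(D\bar N)(-2).$$
It follows that $N$ is generated in orders $\le2-b'$, and $N^*$ in orders $\le2-b$. Within these ranges, choose irreducible subrepresentations $V_1,\dots,V_p$ generating $N$ and $V'_1,\dots,V'_q$ generating $N^*$, each lying in a single order. Evaluation gives equivariant pairings
$$V_i\otimes V'_j\to R_{\langle m\rangle},\qquad m\le4-b-b'\le4.$$

Suppose that one of these pairings is nonzero. Write $V_i\cong S_\alpha W$ and $V'_j\cong S_\beta W$, where $\alpha$ and $\beta$ are partitions with at most four rows. Then the $\mathrm{GL}_5$-representation $S_\alpha W\otimes S_\beta W$ contains $S_{(m+r,m+r,r,r,r)}W$ for some $r\ge0$. In particular, $|\alpha|+|\beta|=2m+5r$. The highest weight vectors $v$ and $v'$ satisfy
$$\begin{aligned}0\le\deg v+\deg v'&=16m-5(|\alpha|+|\beta|)-5(\alpha_1+\beta_1)\\&=6m-25r-5(\alpha_1+\beta_1).\end{aligned}\tag{6.2}$$
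Since $m\le4$, this forces $r=0$.

By the Littlewood–Richardson rule for the rectangle $(m,m)$, we now have $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(m-\alpha_2,m-\alpha_1)$, and the multiplicity is one. Inequality (6.2) becomes
$$0\le m-5(\alpha_1-\alpha_2).$$
Therefore $\alpha_1=\alpha_2$. So $V_i\cong R_{\langle\alpha_1\rangle}$ and $V'_j\cong R_{\langle m-\alpha_1\rangle}$, and the pairing is a scalar multiple of multiplication.

Since $N$ is reflexive, each $V_i$ pairs nontrivially with some $V'_j$, and conversely. Thus there are isomorphisms $\iota_i:R_{\langle s_i\rangle}\to V_i$ and $\iota'_j:R_{\langle t_j\rangle}\to V'_j$, and scalars $c_{ij}$, such that
$$\langle\iota_i(f),\iota'_j(g)\rangle=c_{ij}fg\quad\text{for all }i,j,f,g.$$

For $f\ne0$, put $x_i=\iota_i(f)/f\in N\otimes_R\operatorname{Frac}R$. Its pairings with the generators of $N^*$ lie in $R$ and do not depend on $f$. Hence $x_i\in N^{**}=N$ and $V_i\subseteq Rx_i$. Likewise, the elements $y_j=\iota'_j(g)/g$ lie in $N^*$ and generate it.

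We have $\langle x_i,y_j\rangle=c_{ij}$. So the injection $(y_1,\dots,y_q):N\to R^q$ identifies $N$ with the image of a matrix with entries in $\mathbb C$. That image is free. ∎

**Proof of Theorem C(2).** Suppose that $B=\operatorname{End}_R(E)$ is an $\mathbb N$-graded NCCR. By Lemmas 6.1 and 6.2, we can write $E=\bigoplus_iE_i(u_i)$ with each $E_i$ equivariant.

The module $N=\operatorname{Hom}_R(E_i,E_j)$ is equivariant and maximal Cohen–Macaulay. The trace pairing identifies $N^*$ with $\operatorname{Hom}_R(E_j,E_i)$, since both are reflexive and the pairing is perfect on $U$. So $N(u_j-u_i)$ and $N^*(u_i-u_j)$ are both summands of $B$, and both live in nonnegative degrees. The shifts cancel, so Lemma 6.3 applies and $N$ is free.

Thus $B$ is free over $R$. A simple graded $B$-module then has finite projective dimension over $R$. As an $R$-module it is a nonzero sum of shifts of $\mathbb C$. This forces $R$ to be regular, a contradiction. ∎

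**Proof of Theorem C(3).** Suppose that such a $B$ exists, of dimension $g$, and let $\pi E$ correspond to $\pi B$. By regularity, $\operatorname{Ext}^i_B(B_0,N)$ is finite-dimensional for every finitely generated $N$. That is, $B$ satisfies the condition $\chi$ of Artin and Zhang.

By [AZ, Theorem 7.4] and the equivalence, $\operatorname{Ext}^1_{\operatorname{tails}R}(\pi E,\pi M(j))=0$ for every $M\in\operatorname{grmod}R$ and all $j\gg0$. By [AZ, Corollary 7.3], $\operatorname{Ext}^1_R(E,M)$ is finite-dimensional. Taking $M$ to be a first syzygy of $E$ shows that $E$ is locally free on $U$. We may therefore replace $E$ by $E^{**}$.

For $i\ge1$ the equivalence gives
$$H^{i+1}_{\mathfrak m}(B)\cong\bigoplus_j\operatorname{Ext}^i_{\operatorname{tails}R}(\pi E,\pi E(j))\cong H^{i+1}_{\mathfrak m}(\operatorname{End}_RE).$$
The local cohomology of $B$ is concentrated in cohomological degree $g$, while $H^7_{\mathfrak m}(\operatorname{End}_RE)\ne0$. Hence $g=7$, and the reflexive module $\operatorname{End}_R(E)$ is maximal Cohen–Macaulay.

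Since $H^0_{\mathfrak m}(B)=H^1_{\mathfrak m}(B)=0$, we get isomorphisms of graded algebras
$$B\cong\bigoplus_j\operatorname{Hom}_{\operatorname{tails}B}(\pi B,\pi B(j))\cong\operatorname{End}_R(E).$$
So $\operatorname{End}_R(E)$ is an $\mathbb N$-graded NCCR, contradicting (2). ∎
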